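# A necessary and sufficient condition for edge universality of separable covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest eigenvalue of $\mathcal Q=A^{1/2}XBX^{T}A^{1/2}$, where $X$ has real i.i.d. entries of mean zero and variance one, and $A,B$ are nonzero non-negative definite matrices. Nothing is assumed about the dimensions, ranks, norms or eigenvectors of $A$ and $B$, or about the regularity of the spectral edge. We attach to $(A,B)$ two explicit numbers $\delta$ and $\beta$. The largest eigenvalue has asymptotically the same law as for Gaussian $X$, in Kolmogorov distance and for every entry law with finite fourth moment, if and only if $\delta\to0$ and $\beta\to0$. For entry laws with vanishing third moment, the criterion is $\delta\to0$ alone. When $\delta\to0$, the third moment acts exactly as an explicit rank one shift of the Gaussian matrix. If $\delta$ decays at a polylogarithmic rate, the tail condition $t^4\mathbb P(|x_{11}|>t)\to0$ can replace the fourth moment.

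## 1 Introduction

Let $X$ be an $n\times N$ matrix with i.i.d. entries distributed as a real random variable $x$, with $\mathbb Ex=0$ and $\mathbb Ex^2=1$. The data matrix $A^{1/2}XB^{1/2}$ has covariance $A\otimes B$, and is a standard model for observations correlated in both space and time. Tests based on the largest eigenvalue of the separable covariance matrix
$$\mathcal Q=A^{1/2}XBX^TA^{1/2}$$
are calibrated on Gaussian data. One therefore wants to know when the law of this eigenvalue is insensitive to the law of $x$. This property is called edge universality.

For $B=I$, the Tracy–Widom limit was obtained for Gaussian data in [15, 14], and its universality was proved in increasing generality in [20, 3, 18, 17, 10]. In [10] the sharp assumption on the entries was shown to be
$$\lim_{t\to\infty}t^4\,\mathbb P(|x|>t)=0. \tag{1.1}$$
Dependent coordinates are treated in [8]. All these works require a regular square root edge.

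For general $A$ and $B$, Yang [23, Theorem 2.7] proved edge universality under (1.1) and four further assumptions:

1. $n$ and $N$ are comparable;
2. the spectra of $A$ and $B$ are bounded and do not concentrate at zero;
3. the edge is regular;
4. $\mathbb Ex^3=0$, unless $A$ or $B$ is diagonal.

Ding and Yang identified the Gaussian limit at a regular edge as the Tracy–Widom law [12], and located the outliers of the spiked model [11]. Recently Wang and Qin [22] proved the optimal local laws under assumptions 1–3 only, which removes assumption 4 from the results based on them. They also found the law of supercritical outliers when all moments are finite. These are the results closest to ours.

In this paper we drop all four assumptions and determine exactly which sequences $(A,B)$ are universal. The criterion involves the eigenvectors of $A$ and $B$ as well as their eigenvalues. It also shows that assumption 4, although removable at a regular edge, cannot be removed in general. Its form is reminiscent of the low influence condition in [19]. That outliers can feel the third and fourth cumulants, depending on the spike eigenvectors, is known from deformed Wigner matrices [6, 16].

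The proof uses no local law inside the spectrum. We work at a single real point, a large multiple of the fluctuation scale beyond the edge. For Gaussian $X$ we control the resolvent there by stochastic characteristics, in the spirit of [1, 21]. We then compare $X$ with a Gaussian matrix along the interpolation of [17], detecting the largest eigenvalue through traces of powers of the resolvent, as in [5]. The main new ingredient is a polynomial cutoff that contains every resolvent bound needed to differentiate it. This makes the comparison estimates deterministic and independent of the dimension.

Section 2 states the results, Section 3 collects the tools, and Section 4 derives the main theorems from them. The Gaussian estimates are proved in Section 5 and the comparison in Section 6.

**Conventions.** For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_r$ is the Schatten norm, and $\preceq$ is the order of quadratic forms. Scalars are identified with multiples of the identity. For vectors, $|\cdot|_r$ is the $\ell^r$ norm and $|\cdot|=|\cdot|_2$. Constants $c,C>0$ never depend on $n,N,A,B$, and $a\asymp b$ means $cb\le a\le Cb$, or the same with $\preceq$.

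## 2 Definitions and Main Result

### 2.1 Separable covariance matrices

**Assumption 2.1.** The law of $x$ is fixed, with mean zero and variance one. We are given an arbitrary sequence of pairs $(A,B)$ of nonzero real non-negative definite matrices, of arbitrary sizes $n\times n$ and $N\times N$. All limits are taken along this sequence.

For an $n\times N$ matrix $Y$ put $\lambda_1(Y)=\|A^{1/2}YB^{1/2}\|^2$, so that $\lambda_1(X)$ is the largest eigenvalue of $\mathcal Q$. Let $W$ be an $n\times N$ matrix of independent standard Gaussians. We write
$$\kappa_3=\mathbb Ex^3,\qquad \kappa_4=\mathbb Ex^4-3,\qquad m_4(t)=\mathbb E[x^4;|x|\le t].$$
Let $d_K(U,V)=\sup_t|\mathbb P(U\le t)-\mathbb P(V\le t)|$ be the Kolmogorov distance. We say that *universality holds for $x$* if
$$d_K(\lambda_1(X),\lambda_1(W))\to0.$$
This notion involves no choice of centering or scaling.

### 2.2 The edge and the control parameters

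For $u>\|A\|$ and $v>\|B\|$ let $A_u=A(u-A)^{-1}$ and $B_v=B(v-B)^{-1}$.

**Lemma 2.2.** There is a unique pair $(u,v)$ such that
$$\operatorname{Tr}A_u=\operatorname{Tr}B_v=\|A_u\|_2\|B_v\|_2. \tag{2.1}$$
It depends continuously on $(A,B)$.

*Proof.* Parametrize $u$ and $v$ by $m=\operatorname{Tr}A_u=\operatorname{Tr}B_v\in(0,\infty)$. The eigenvalues $\pi_k$ of $A_u$ satisfy $-u\partial_u\pi_k=\pi_k(1+\pi_k)$. Hence, by Cauchy–Schwarz,
$$-u\partial_u\log\frac{\|A_u\|_2^2}{m}=1+2\frac{\sum\pi_k^3}{\sum\pi_k^2}-\frac{\sum\pi_k^2}{\sum\pi_k}>0.$$
So $\|A_u\|_2^2/m$, which lies in $[m/n,m]$, increases strictly from $0$ to $\infty$ with $m$. The same holds for $B$, and (2.1) says that the product of the two functions is $1$. Continuity follows from the implicit function theorem. ∎

With this pair $(u,v)$ define
$$\lambda_+=uv\operatorname{Tr}A_u,\qquad P=\frac{A_u}{\|A_u\|_2},\qquad Q=\frac{B_v}{\|B_v\|_2}.$$
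Let $p\in\mathbb R^n$ and $q\in\mathbb R^N$ be the diagonals of $P$ and $Q$. Note that $|p|,|q|\le1$. The two control parameters are
$$\delta=|p|_\infty|q|+|p|\,|q|_\infty,\qquad \beta=\langle p,Pp\rangle\langle q,Qq\rangle. \tag{2.2}$$

### 2.3 Main result

**Theorem 2.3 (Criterion for universality).** Suppose Assumption 2.1 holds.

(a) Universality holds for every $x$ with $\mathbb Ex^4<\infty$ if and only if $\delta\to0$ and $\beta\to0$.

(b) Universality holds for every $x$ with $\mathbb Ex^4<\infty$ and $\mathbb Ex^3=0$ if and only if $\delta\to0$.

The next theorem gives the sufficiency in a stronger form and identifies the effect of the third moment.

**Theorem 2.4 (Invariance principle).** Suppose Assumption 2.1 and (1.1) hold, and that
$$\delta\to0,\qquad \delta^{1/6}\,m_4(nN)\to0. \tag{2.3}$$
Then
$$d_K\big(\lambda_1(X),\ \lambda_1(W+\kappa_3\,pq^T)\big)\to0. \tag{2.4}$$
Moreover, universality holds for $x$ if and only if $\kappa_3\beta\to0$.

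The second condition in (2.3) follows from the first if $\mathbb Ex^4<\infty$. Under (1.1) we have $m_4(t)=o(\log t)$, so it also holds if $\delta=O((\log nN)^{-6})$.

**Remark 2.5 (The regular case).** In the notation of [23], take $u=-1/m_{2c}$ and $v=-1/m_{1c}$ at the right edge. The edge equations of [23, Lemma 2.5] become (2.1), and the edge is $\lambda_+/N$. The regularity assumption reads $\|A\|/u,\|B\|/v\le1-\tau$. It gives $\|P\|\le\|A\|/(\tau\|A\|_2)$, and likewise for $Q$. Under assumptions 1–3 of the introduction we thus have $\delta=O(N^{-1/2})$ and $\beta=O(N^{-1})$. So Theorem 2.4 contains [23, Theorem 2.7], without the third moment condition.

**Remark 2.6 (A spectral criterion).** We always have $\delta\le\|P\|+\|Q\|$ and $\beta\le\|P\|\|Q\|$, and the first bound is an equality for diagonal $A,B$. Hence given spectra are universal for all choices of eigenvectors if and only if $\|P\|+\|Q\|\to0$. If just one of $A,B$ is diagonal, then $\beta\le\delta$, and the third moment plays no role.

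**Remark 2.7.** We do not identify the Gaussian limit law at irregular edges. We also do not claim that the second condition in (2.3) is optimal when $\mathbb Ex^4=\infty$.

### 2.4 Examples

*Compressions.* Let $A$ and $B$ be orthogonal projections of ranks $r_1,r_2\to\infty$. Then $\|P\|=r_1^{-1/2}$ and $\|Q\|=r_2^{-1/2}$. If $\mathbb Ex^4<\infty$, then $\lambda_1(X)$ behaves as for an $r_1\times r_2$ white Wishart matrix, however large $n$ and $N$ are.

*Equicorrelated data.* Let $n=N$ and $A=B=I+\vartheta\,\mathbf 1\mathbf 1^T/n$, with $\vartheta\ge0$ fixed. Write $\pi=(1+\vartheta)/(u-1-\vartheta)$ for the top eigenvalue of $A_u$. Then (2.1) reads
$$\pi^2-\pi=(n-1)(u-2)/(u-1)^2 .$$
For $\vartheta\le1$, including the critical value $\vartheta=1$, this gives $\|P\|=O(n^{-1/6})$. Universality then holds for every $x$ satisfying (1.1).

For $\vartheta>1$ we get $\|P\|^2\to1-1/\vartheta$ and $|p|^2\to1/\vartheta$, with $p$ parallel to $\mathbf 1$. Hence $\delta=O(n^{-1/2})$ and $\beta\to(\vartheta-1)/\vartheta^3>0$. Under (1.1), universality holds *if and only if* $\mathbb Ex^3=0$.

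## 3 Basic notations and tools

### 3.1 Notations

We may assume $A,B\succ0$. Indeed, the law of $\lambda_1(W+Z)$ has no atoms for any deterministic $Z$. So, for a given law of $x$, adding a sufficiently small multiple of the identity to $A$ and $B$ changes $\delta$, $\beta$ and all the Kolmogorov distances above by arbitrarily little.

Let $\mathcal I=\mathcal I_1\sqcup\mathcal I_2$, with $|\mathcal I_1|=n$ and $|\mathcal I_2|=N$. We use $i\in\mathcal I_1$ and $\mu\in\mathcal I_2$, and write $E_1,E_2$ for the two coordinate projections. Set
$$H(X)=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad \mathcal S[Z]=\operatorname{Tr}(E_2Z)E_1+\operatorname{Tr}(E_1Z)E_2,\qquad \mathcal D[Z]=Z^{-1}+\mathcal S[Z].$$
For $Z=Z_1\oplus Z_2$ and $b>0$ put $Z^{(b)}=b^{-1}Z_1\oplus bZ_2$. Conjugation by $b^{-1/2}\oplus b^{1/2}$ shows that $H\preceq Z$ if and only if $H\preceq Z^{(b)}$.

Define
$$M=P\oplus Q,\qquad \sigma=\|M\|_3,\qquad T=\operatorname{Tr}M,\qquad \mathcal D=\mathcal D[M].$$
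Then $\|M\|\le\sigma\le\min\{2^{1/3},T\}$, and $T\sigma^3\ge4$ by Cauchy–Schwarz. By (2.1), $\mathcal D=u\|A_u\|_2A^{-1}\oplus v\|B_v\|_2B^{-1}$. Therefore, for $\gamma>0$,
$$\lambda_1(X)\le\gamma^2\lambda_+\iff H(X)\preceq\gamma\mathcal D. \tag{3.1}$$
We put $\Psi(\gamma)=\mathbb P(H(W)\preceq\gamma\mathcal D)$ and $\mathcal J_L=\{\gamma>0:|\log\gamma|\le L\sigma/T\}$.

**Definition 3.1.** A *reference matrix* is a matrix $\Pi=\Pi_1\oplus\Pi_2\succ0$ with $\|\Pi_1\|_2^2=\|\Pi_2\|_2^2=:\theta<1$. We attach to it the numbers
$$\ell=1-\theta,\quad s=\|\Pi\|_3,\quad \zeta=s^2/\ell,\quad \omega_a=|\Pi e_a|,\quad w_\alpha=\Big(\sum_{a\in\mathcal I_\alpha}\omega_a^3\Big)^{1/3}.$$
We let $p',q'$ be the diagonals of $\Pi_1,\Pi_2$, and set $\Delta=w_1|q'|+w_2|p'|+w_1w_2$. The resolvent is $G=G(X)=(\mathcal D[\Pi]-H(X))^{-1}$. With $R=G-\Pi$, the cutoff variable is
$$\Theta=\sum_{a,b}\frac{R_{ab}^6}{\omega_a^3\omega_b^3}+\sum_a\frac{R_{aa}^4}{\omega_a^4}+\sum_a\frac{s^3|Ge_a|^6}{\omega_a^3}+s^2\|G\|_2^2. \tag{3.2}$$

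We have $\sum_{a\in\mathcal I_\alpha}\omega_a^2=\theta$, so $|p'|,|q'|,w_\alpha\le1$. Jensen's inequality gives $\omega_a^3\le(\Pi^3)_{aa}$, so $w_1^3+w_2^3\le s^3$. In particular $\Delta\le3\sqrt\zeta$.

For $t>0$ write $P_t=P(1+tP)^{-1}$ and $Q_t=Q(1+tQ)^{-1}$.

**Lemma 3.2.** Let $\gamma>0$ and $K\ge8\max\{1,|1-\gamma^{-2}|T/\sigma\}$. There are $t_1,t_2\in[K/\sigma,2K/\sigma]$, $b>0$, and a linear combination $\mathcal E\succeq\gamma\sigma$ of $E_1,E_2$, such that $\Pi=\gamma^{-1}(bP_{t_1}\oplus b^{-1}Q_{t_2})$ is a reference matrix with
$$\mathcal D[\Pi]=(\gamma\mathcal D+\mathcal E)^{(b)},\qquad \zeta\le C\max\{1,\gamma^{-2}\}K^{-1/3}. \tag{3.3}$$
If $\gamma\in\mathcal J_L$, then, with constants depending only on $K$ and $L$,
$$b\asymp1,\qquad\Pi\asymp M,\qquad s\asymp\sigma,\qquad\mathcal E\asymp\sigma,\qquad\ell\asymp\sigma^2, \tag{3.4}$$
$$\Delta+\|p'q'^T-pq^T\|_2\le C\delta^{1/6},\qquad w_2+|b\gamma q'-q|\le C|q|_\infty^{1/6}. \tag{3.5}$$

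*Proof.* For $t_1,t_2>0$ let $M_t=P_{t_1}\oplus Q_{t_2}$. Put $\phi_1=\operatorname{Tr}(P-P_{t_1})=t_1\operatorname{Tr}PP_{t_1}\in[0,t_1]$, and define $\phi_2$ likewise from $Q$. Then $\mathcal D[M_t]=\mathcal D+k_1E_1+k_2E_2$, where
$$k_1=t_1-\phi_2,\qquad k_2=t_2-\phi_1,\qquad k_1+k_2=t_1^2\operatorname{Tr}P^2P_{t_1}+t_2^2\operatorname{Tr}Q^2Q_{t_2}. \tag{3.6}$$
Let $b^2=\|Q_{t_2}\|_2/\|P_{t_1}\|_2$. Then $\Pi^t=bP_{t_1}\oplus b^{-1}Q_{t_2}$ is a reference matrix with $\theta_t=\|P_{t_1}\|_2\|Q_{t_2}\|_2$ and $\mathcal D[\Pi^t]=\mathcal D[M_t]^{(b)}$. Since $\|\Pi^t\|_2^2=2\theta_t$, its parameter $\zeta_t$ is at most $2\theta_t/(1-\theta_t)$. We claim that, for any $K\ge1$,
$$t_1,t_2\ge K/\sigma\quad\Longrightarrow\quad 1-\theta_t\ge\sigma^2/4,\qquad\zeta_t\le C\theta_t^{-1}K^{-2/3}. \tag{3.7}$$
If $t_1=t_2=K/\sigma$, then $M_t\succeq M/(1+K)$, and so
$$1-\theta_t\ge\tfrac12\operatorname{Tr}(M^2-M_t^2)\ge\frac K{2\sigma}\operatorname{Tr}M^2M_t\ge\max\Big\{\frac{\sigma^2}4,\frac K{2\sigma}\|M_t\|_3^3\Big\}.$$
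The resulting bound on $1-\theta_t$ persists for larger $t_\alpha$ by monotonicity. It implies $(1-\theta_t)^3\ge K^2\|M_t\|_3^6/16$. Since $b^{\pm2}\le1/\theta_t$, the claim follows. The two bounds on $\zeta_t$ together give $\zeta_t\le CK^{-1/3}$.

Now choose $t_\alpha$ so that $t_\alpha+\phi_\alpha=2K/\sigma$. Then $t_\alpha\in[K/\sigma,2K/\sigma]$, and (3.6) gives $k_1=k_2=:k\in[K\sigma/4,2K^2\sigma]$. The identity in (3.3) holds for $\Pi=\Pi^t/\gamma$ with
$$\mathcal E=\gamma\big(k-(1-\gamma^{-2})\mathcal S[M_t]\big).$$
The second term in the bracket has norm at most $K\sigma/8$, so $\mathcal E\succeq\gamma\sigma$. Next, $\theta_t\le\frac12\|M_t\|_2^2\le T\sigma/(2K)$, whence $\theta_t|\gamma^{-2}-1|\le\sigma^2/16\le(1-\theta_t)/4$. Thus $\ell=1-\gamma^{-2}\theta_t\asymp1-\theta_t$ with absolute constants, and (3.3) follows. For (3.4), use $M/(1+2K)\preceq M_t\preceq M$ and $1-\theta_t\le\operatorname{Tr}(M^2-M_t^2)\le4K\sigma^2$.

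It remains to prove (3.5). We have $\omega_i^2\le\Pi_{ii}\le Cp_i$, so $w_1^3\le\max_i\omega_i\le C|p|_\infty^{1/2}$. In the same way $\sum_i|Pe_i|^3\le\min\{\sigma^3,|p|_\infty^{1/2}\}$. As $0\le p_i-(P_{t_1})_{ii}\le t_1|Pe_i|^2$, we get
$$|p-\operatorname{diag}P_{t_1}|\le t_1\Big(\sum_i|Pe_i|^3\Big)^{2/3}\le2K|p|_\infty^{1/6}.$$
The same bounds hold for $Q$. Finally, $|1-\gamma^{-2}||p||q|\le C|p||q|/T\le C(|p|_\infty|q|_\infty)^{1/2}$. These estimates give (3.5). ∎

For $\gamma\in\mathcal J_L$, the condition on $K$ holds once $K\ge K_0(L)$, and $\zeta$ is as small as we wish when $K$ is large. In the setting of Lemma 3.2 define
$$\Gamma=(\mathcal E^{(b)})^{1/2}G(\mathcal E^{(b)})^{1/2},\qquad \xi(X)=\lambda_{\max}\big(\mathcal E^{-1/2}(H(X)-\gamma\mathcal D)\mathcal E^{-1/2}\big).$$
Then $\xi\le0$ is the event (3.1). Also $G\succ0$ if and only if $\xi<1$, and in that case $\|\Gamma\|=1/(1-\xi)$.

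### 3.2 Main tools

We use three classical facts.

* **Ehrhard's inequality [13].** Let $\Phi$ be the standard normal distribution function. For convex sets $\mathcal K_0,\mathcal K_1$, the function $t\mapsto\Phi^{-1}\mathbb P(W\in(1-t)\mathcal K_0+t\mathcal K_1)$ is concave on $[0,1]$. Hence $Z\mapsto\Phi^{-1}\mathbb P(H(W)\preceq Z)$ is concave.
* **Anderson's inequality [2].** For a symmetric convex set $\mathcal K$, the function $r\mapsto\mathbb P(W+rZ\in\mathcal K)$ is even and non-increasing in $|r|$.
* **The Carbery–Wright inequality [7].** A nonzero polynomial $\psi$ of degree at most two in standard Gaussians satisfies $\mathbb P(|\psi|\le\varepsilon\|\psi\|_{L^2})\le C\sqrt\varepsilon$.

Let $(W_t)_{t\le1}$ be a matrix of independent standard Brownian motions with $W_1=W$. For a reference matrix $\Pi$ put
$$G_t=(\Pi^{-1}+t\mathcal S[\Pi]-H(W_t))^{-1},$$
so that $G_0=\Pi$ and $G_1=G(W)$.

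**Proposition 3.3 (Gaussian resolvent).** There are absolute constants $\zeta_0,c,C$ with the following property. If $\zeta\le\zeta_0$, there is an event $\Omega$ with $\mathbb P(\Omega^c)\le e^{-c/\zeta}$ on which $G_t\succ0$ and $\|G_t\|_2^2\le C/\ell$ for all $t\le1$, and $G=G_1$ satisfies
$$\|G\|\ge cs^3/\ell^2,\qquad\|E_\alpha GE_\alpha\|_2\ge s/(4\ell)\quad(\alpha=1,2). \tag{3.8}$$
Moreover, for deterministic vectors $y,z$ and $0\le h\le\ell$,
$$\big\|\mathbf 1_\Omega|Gy|\big\|_{L^6}\le\frac{C|\Pi y|}{\sqrt\ell},\qquad\big\|\mathbf 1_\Omega\langle y,Rz\rangle\big\|_{L^6}\le\frac{C|\Pi y||\Pi z|}{\sqrt\ell}, \tag{3.9}$$
$$\mathbb E\,\mathbf 1_\Omega\|G-G_{1-h}\|_2^2\le Ch/\ell^2. \tag{3.10}$$

Inserting these bounds in (3.2) gives $\mathbb E\mathbf 1_\Omega\Theta\le C\zeta$. We also have $|\Pi y|^2/\sqrt\ell\le\sqrt\zeta\langle y,\Pi y\rangle$. Hence, for Gaussian entries and $0<\eta\le1$,
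$$\mathbb P(G\succ0,\ \Theta\le\eta)\ge1-C\zeta/\eta,\qquad\mathbb P\big(G\succ0,\ \langle y,Gy\rangle\ge\tfrac12\langle y,\Pi y\rangle\big)\ge1-C\zeta. \tag{3.11}$$

**Proposition 3.4 (Anti-concentration).** In the setting of Lemma 3.2, let $\gamma\in\mathcal J_L$ and $\zeta\le\zeta_0$. Then $\xi(W)\ge-C$ on $\Omega$, and for every interval $I$,
$$\mathbb P(\Omega\cap\{\xi(W)\in I\})\le C|I|^{1/3}.$$
Here $C$ depends only on $K$ and $L$.

**Proposition 3.5 (Tightness).** For $L\ge1$ we have $1-\Psi(1+L\sigma/T)\le C\exp(-cL^{1/10})$. Also $\Psi(e^{-L\sigma/T})\to0$ as $L\to\infty$, uniformly in $(A,B)$.

A *test function* for $\Pi$ is a function of the form
$$F(X)=\mathbf 1(G\succ0)\,f\big(\Theta,\operatorname{Tr}(\mathcal E'G)^k\big).$$
Here $k\ge2$ is an integer, $0\preceq\mathcal E'\preceq C_1s$, and $f:\mathbb R^2\to[0,1]$ is smooth and vanishes when its first argument is at least $1$. For $d\in\mathbb R^{\mathcal I_1}$, let $F(X;d)$ be the same expression with $H(X)$ replaced by $H(X)+\operatorname{diag}(d)\oplus0$.

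**Proposition 3.6 (Comparison).** Fix $f,k,C_1$ and a law satisfying (1.1). Consider any sequence of reference matrices and test functions with these data.

(a) If $\Delta\to0$ and $\Delta\, m_4(nN)\to0$, then $\mathbb EF(X)-\mathbb EF(W+\kappa_3p'q'^T)\to0$.

(b) If $\kappa_3=0$, $0\le\kappa_4<\infty$ and $w_2\to0$, then $\mathbb EF(X)-\mathbb EF(W;\sqrt{\kappa_4}|q'|\,g)\to0$. Here $g$ is a standard Gaussian vector independent of $W$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Apply (a) to $\chi(\Theta/\eta)$, and use (3.11) and $\Delta\le3\sqrt\zeta$. For symmetric $x$ with $\mathbb Ex^4<\infty$ and fixed $\eta\in(0,1]$, we obtain
$$\mathbb P\big(G(X)\succ0,\ \Theta\le\eta\big)\to1\quad\text{as }\zeta\to0,\text{ uniformly in }\Pi. \tag{3.12}$$

## 4 Proof of Theorems 2.3 and 2.4

We begin with three observations.

First, let $Z$ be deterministic. By the Cameron–Martin formula, the laws of $W+Z$ and $W$ are within $\|Z\|_2$ in total variation, and for Borel sets $\mathcal B$,
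$$\mathbb P(W+Z\in\mathcal B)\le e^{\|Z\|_2^2/2}\,\mathbb P(W\in\mathcal B)^{1/2}. \tag{4.1}$$

Second, let $\gamma\in\mathcal J_L$. On $\{G\succ0,\Theta\le1\}$ we have $\|\Gamma\|_2\le C$, hence $\|\Gamma\|^k\le\operatorname{Tr}\Gamma^k\le C\|\Gamma\|^{k-2}$. Given $a<a'<1$, we can therefore choose $k$ and a smooth $[0,1]$-valued function $\chi_{a,a'}$ of $\operatorname{Tr}\Gamma^k$ which, on this set, equals $1$ if $\xi\le a$ and $0$ if $\xi\ge a'$. The choice depends only on $a,a',K,L$.

Third, if $G\succ0$, then $G^{1/2}(yz^T+zy^T)G^{1/2}$ has the eigenvalues $\langle y,Gz\rangle\pm(\langle y,Gy\rangle\langle z,Gz\rangle)^{1/2}$. So for all $r$ of one suitable sign,
$$|r|\ge(\langle y,Gy\rangle\langle z,Gz\rangle)^{-1/2}\quad\Longrightarrow\quad G^{-1}-r(yz^T+zy^T)\not\succ0. \tag{4.2}$$

### 4.1 Proof of Theorem 2.4

Write $W'=W+\kappa_3pq^T$ and fix $\varepsilon>0$. By Proposition 3.5, choose $L$ such that $\Psi\le\varepsilon$ at the left end of $\mathcal J_L$ and $\Psi\ge1-\varepsilon$ at the right end. By (4.1), the same holds for $W'$ with $C\sqrt\varepsilon$ in place of $\varepsilon$. By monotonicity, it suffices to compare the probabilities of (3.1) uniformly over $\gamma\in\mathcal J_L$.

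Choose first $K$ large and then $\eta$ small, using (3.11) and Proposition 3.4, so that
$$\mathbb P\big(G(W)\succ0,\ \Theta\le\tfrac12,\ |\xi(W)|>\eta\big)\ge1-\varepsilon. \tag{4.3}$$

*Step 1: proof of (2.4).* Consider the test functions $F_-=\chi(\Theta)\chi_{-\eta,0}$ and $F_+=\chi(\Theta)(1-\chi_{0,\eta})$, extended by zero outside $\{G\succ0\}$. They satisfy
$$F_-\le\mathbf 1(\xi\le0)\le1-F_+,$$
and $F_-+F_+=1$ on the event in (4.3). Let $W''=W+\kappa_3p'q'^T$. By (4.1), $\mathbb E(F_-+F_+)(W'')\ge1-C\sqrt\varepsilon$. By (2.3) and (3.5), Proposition 3.6(a) applies to $F_\pm$. Therefore
$$|\mathbb P(\xi(X)\le0)-\mathbb P(\xi(W'')\le0)|\le C\sqrt\varepsilon+o(1).$$
By (3.5), the total variation distance between $W''$ and $W'$ tends to zero. Since $\varepsilon$ is arbitrary, (2.4) follows.

It remains to compare $W'$ with $W$ when $\kappa_3\ne0$. Choose $\varrho>0$ so that the vectors $y=(\varrho p,0)$ and $z=(0,q/\varrho)$ satisfy
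$$\langle y,My\rangle=\langle z,Mz\rangle=\sqrt\beta .$$
Note that $H(pq^T)=yz^T+zy^T$.

*Step 2: $\beta\to0$.* By (3.4), $|\Pi y|^2+|\Pi z|^2\le C\sigma\sqrt\beta$. By (3.9), outside an event of probability $2\varepsilon$, the event $\Omega$ holds and
$$\langle y,Gy\rangle+\langle z,Gz\rangle+\sigma|Gy|^2+\sigma|Gz|^2\le C_\varepsilon\sqrt\beta,\qquad G=G(W).$$
For small $\beta$, the Woodbury formula then gives $G(W')\succ0$ and $\|\Gamma(W')-\Gamma(W)\|\le C_\varepsilon\sqrt\beta$. Since $\|\Gamma(W)\|\ge c$ on $\Omega$, we get $|\xi(W')-\xi(W)|\le C_\varepsilon\sqrt\beta$. With (4.3), this shows $d_K(\lambda_1(W'),\lambda_1(W))\to0$.

*Step 3: $\beta\ge c$ along a subsequence.* Take $\gamma=1+L\sigma/T$, with $L$ a constant such that $\Psi(\gamma)\ge0.9$. Let $\mathcal K=\{Y:H(Y)\preceq\gamma\mathcal D\}$, a symmetric convex set, and put
$$\psi(r)=\mathbb P(W+rpq^T\in\mathcal K).$$
By (3.11) with a large constant $K$, we have $G\succ0$ and $\langle y,Gy\rangle,\langle z,Gz\rangle\ge c$ with probability at least $0.9$. On this event, (4.2) shows that at most one of $W\pm r_0pq^T$ lies in $\mathcal K$, for a constant $r_0$. As $\psi$ is even, $\psi(r_0)\le0.55$, while $\psi(0)\ge0.9$.

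The formula
$$\psi(r)=\mathbb E\Big[\mathbf 1_{\mathcal K}(W)\exp\big(r\langle p,Wq\rangle-\tfrac12r^2|p|^2|q|^2\big)\Big]$$
extends $\psi$ to an entire function with $|\psi(r)|\le e^{(\operatorname{Im}r)^2/2}$. By Montel's theorem, a further subsequence converges locally uniformly to an entire function. The limit is even and non-constant, and it is non-increasing on $[0,\infty)$ by Anderson's inequality. It is therefore strictly decreasing there. So $\psi(0)-\psi(\kappa_3)$ does not tend to zero, and by (2.4) universality fails. ∎

### 4.2 Proof of Theorem 2.3

In view of Theorem 2.4, it suffices to show that if $\delta\not\to0$, then universality fails for some symmetric law with finite fourth moment. We take for $x$ the Student law with $\nu\in(4,5]$ degrees of freedom, normalized to variance one. It has $\kappa_4=6/(\nu-4)$ and $\mathbb P(x\ge t)\ge ct^{-\nu}$ for $t\ge1$.

Passing to a subsequence, and transposing if necessary, we may assume that $p_i|q|\ge c$ for some index $i$. We may also assume that one of the following two cases holds.

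*Case 1: $q_\mu\ge c$ for some $\mu$.* Take $\nu=5$. For a large constant $L$, apply Lemma 3.2 with $\gamma=1+L\sigma/T\le1+L$ and $K=16L$. Then
$$\zeta\le CL^{-1/3},\qquad\Pi_{ii}\Pi_{\mu\mu}\ge cL^{-4}.$$
For every $t$ we have $P_t/\|P_t\|\succeq P$. Hence $\omega_i\le\|\Pi_1\|\le\Pi_{ii}/p_i\le C\Pi_{ii}$, with $C$ independent of $L$, and similarly for $\mu$. So $\Theta\le\eta$, for a small constant $\eta$, implies $G_{ii}G_{\mu\mu}\ge cL^{-4}$.

By (3.12), for large $L$ the following hold together with probability at least $1/2$: $G(X)\succ0$, $G_{ii}G_{\mu\mu}\ge cL^{-4}$, and $|x_{i\mu}|\le2$. Now apply (4.2) with $y=e_i$ and $z=e_\mu$. It shows that, with probability at least $1/2$ over the entries other than $x_{i\mu}$, the event (3.1) fails whenever $x_{i\mu}$ lies in a certain one of the half-lines $\pm[CL^2,\infty)$. Thus
$$\mathbb P(\lambda_1(X)>\gamma^2\lambda_+)\ge cL^{-10}.$$
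By Proposition 3.5, the Gaussian probability is at most $C\exp(-cL^{1/10})$. Taking $L$ large shows that universality fails.

*Case 2: $|q|_\infty\to0$.* Take $\gamma=1+L\sigma/T$, with $L$ an absolute constant such that $\Psi(\gamma)\ge0.9$. Since $T\ge|q|^2/|q|_\infty\to\infty$, we have $\gamma\to1$. Suppose that universality holds for $x$.

By (3.12), we can choose $K$, depending on $\nu$, such that $\mathbb P(G(X)\succ0,\Theta\le\frac12)\ge0.95$. Choose $\eta\in(0,1)$ with $\eta\mathcal E\preceq\sigma$, and let $F=\chi(\Theta)\chi_{0,\eta}$. Then $\mathbb EF(X)\ge0.85-o(1)$. By (3.5) and Proposition 3.6(b),
$$\mathbb P\big(H(W)+r\operatorname{diag}(g)\oplus0\preceq\gamma\mathcal D+\sigma\big)\ge0.85-o(1), \tag{4.4}$$
where $r=\sqrt{\kappa_4}\,b|q'|=\sqrt{\kappa_4}\,(|q|+o(1))$.

Now apply Lemma 3.2 again, with a large absolute constant $K$, and let $G=G(W)$ and $b$ refer to this new reference matrix. By (3.11), $G\succ0$ and $G_{ii}\ge c$ with probability at least $0.9$, where $c$ does not depend on $\nu$. Since the new $\mathcal E$ satisfies $\mathcal E\succeq\sigma$, the event in (4.4) implies $(r/b)\operatorname{diag}(g)\oplus0\preceq G^{-1}$. Testing against $Ge_i$ gives
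$$\frac rb\sum_{j\in\mathcal I_1}g_jG_{ji}^2\le G_{ii}.$$
Given $W$, the left side is a centered Gaussian with standard deviation at least $(r/b)G_{ii}^2$. So the probability in (4.4) is at most $0.1+\frac12+C/r$, with $C$ independent of $\nu$. This is a contradiction when $\nu$ is close enough to $4$. ∎

## 5 Proof of Propositions 3.3–3.5: Gaussian $X$

### 5.1 Proof of Proposition 3.3

Write $H_t=H(W_t)$. For symmetric $Z$,
$$dH\,Z\,dH=(\mathcal S[Z]+\mathcal T[Z])\,dt,\qquad\mathcal T[Z]=E_1ZE_2+E_2ZE_1,$$
and $\|\mathcal T[Z]\|_r\le\|Z\|_r$ for all $r\ge1$. For any $Z$, the quadratic variation of $\operatorname{Tr}(Z\,dH)$ is at most $2\|Z\|_2^2\,dt$. Itô's formula gives
$$dG=G\,dH\,G+GVG\,dt,\qquad V=\mathcal S[G-\Pi]+\mathcal T[G]. \tag{5.1}$$
Below, $O(a)\,dB$ denotes a martingale increment with quadratic variation at most $Ca^2dt$.

Put $\ell_t=1-t\theta$, $\Lambda_t=s/\ell_t$ and $a_t=\theta/\ell_t$. Then
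$$\dot\Lambda_t=a_t\Lambda_t,\qquad\int_0^1\Lambda_t^2\,dt=\zeta.$$
We follow the vector $m$ and the $2\times2$ matrix $U$ given by
$$m_\alpha=\operatorname{Tr}E_\alpha(G_t-\Pi),\qquad U_{\alpha\alpha'}=\operatorname{Tr}E_\alpha G_tE_{\alpha'}G_t .$$
Let $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\bar U=\theta(1-t\theta J)^{-1}$. This matrix satisfies
$$\dot{\bar U}=\bar UJ\bar U,\qquad\bar U_0=U_0,\qquad\|\bar UJ\|=a_t,\qquad\bar U\mathbf 1=a_t\mathbf 1.$$
Define
$$\mathcal Z_t=\frac{|m|^2}{\Lambda^2}+\frac{\|U-\bar U\|_2^2}{\Lambda^4}+\Big(\frac{\operatorname{Tr}G^3}{\Lambda^3}-1\Big)^2.$$
Then $\mathcal Z_0=0$. Let $\tau$ be the first time at which $\mathcal Z_t=1/256$.

Up to time $\tau$, continuity gives $G\succ0$ and $\|G\|_3\le2\Lambda$. Hence $\|V\|\le C\Lambda$ and $\mathcal S[G^2]=a_t+O(\Lambda^2)$ in operator norm. From (5.1) and Hölder's inequality for Schatten norms we get
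$$
\begin{aligned}
dm&=\big(UJm+O(\Lambda^3)\big)dt+O(\Lambda^2)\,dB,\\
dU&=\big(UJU+O(\Lambda^4)\big)dt+O(\Lambda^3)\,dB,\\
d\operatorname{Tr}G^3&=\big(3\operatorname{Tr}(G^3\mathcal S[G^2])+O(\Lambda^5)\big)dt+O(\Lambda^4)\,dB.
\end{aligned}
$$
The term $UJU$ is the $\mathcal S$-part of the Itô correction $\operatorname{Tr}(GE_\alpha G\,dH\,GE_{\alpha'}G\,dH)$.

Up to the displayed errors, the three drifts of $m$, $U-\bar U$ and $\operatorname{Tr}G^3$ are
$$\bar UJm,\qquad\bar UJ(U-\bar U)+(U-\bar U)J\bar U,\qquad3a_t\operatorname{Tr}G^3.$$
The first two are linear maps of norm at most $a_t$ and $2a_t$. All three are therefore compensated by the powers of $\Lambda$ in $\mathcal Z$, and
$$d\mathcal Z\le C\Lambda^2dt+O(\Lambda)\,dB\qquad(t\le\tau).$$
The total drift and the total quadratic variation are both at most $C\zeta$. For small $\zeta_0$, the exponential martingale inequality shows that $\Omega=\{\tau>1\}$ satisfies $\mathbb P(\Omega^c)\le e^{-c/\zeta}$.

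For $t\le\tau\wedge1$ we have $\|G_t\|_2^2=\langle\mathbf 1,U\mathbf 1\rangle\le2a_t+\Lambda_t^2\le C/\ell_t$. On $\Omega$ it follows that $\|G_1\|\ge\operatorname{Tr}G_1^3/\|G_1\|_2^2\ge cs^3/\ell^2$. Next, $s^2\le\min\{2\theta,\ell\}\le4\theta\ell$. So at time $1$ we have $\bar U_{\alpha\alpha}\ge\theta/(2\ell)\ge\Lambda_1^2/8$, and hence $U_{\alpha\alpha}\ge\Lambda_1^2/16$. This proves (3.8).

For (3.9), formula (5.1) gives, up to time $\tau$,
$$d|Gy|^2=2\langle G^2y,dH\,Gy\rangle+2\langle G^2y,VGy\rangle dt+\langle Gy,(\mathcal S[G^2]+\mathcal T[G^2])Gy\rangle dt.$$
Thus $\ell_t|G_ty|^2$ has relative increment $O(\Lambda^2)dt+O(\Lambda)dB$. By Itô's formula and Grönwall's inequality,
$$\mathbb E\big(\ell_{t\wedge\tau}|G_{t\wedge\tau}y|^2\big)^6\le C|\Pi y|^{12}.$$
This implies the first bound in (3.9). Moreover,
$$d\langle y,Gz\rangle=|Gy||Gz|\big(O(\Lambda)dt+O(1)dB\big).$$
Since $\int_0^1\Lambda_t\ell_t^{-1}dt=s/\ell\le\ell^{-1/2}$ and $\int_0^1\ell_t^{-2}dt=1/\ell$, the second bound follows from the Burkholder–Davis–Gundy and Minkowski inequalities.

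Finally, up to time $\tau$ and in the norm $\|\cdot\|_2$, the martingale part of (5.1) has quadratic variation rate at most $4\|G\|_2^4\le C\ell^{-2}$. The drift is at most $C\Lambda^2\|G\|_2\le C\ell^{-3/2}$. This gives (3.10). ∎

### 5.2 Proof of Proposition 3.4

By (3.4) and Proposition 3.3, on $\Omega$ we have
$$\|\Gamma\|_2\le C,\qquad\|\Gamma\|\ge c_0,\qquad\|E_\alpha\Gamma E_\alpha\|_2\ge c_0$$
for a constant $c_0>0$. In particular $\xi\ge-C$. The number $1-\xi$ is the least eigenvalue of $\Gamma^{-1}$; let $\mathsf v$ be a unit eigenvector for it. It suffices to bound the probability of $\Omega\cap\{1-\xi\in(r,r+\varepsilon]\}$ for $r\ge0$ and small $\varepsilon$.

Let $\kappa\asymp\sigma$ be the geometric mean of the two coefficients of $\mathcal E$. Put $h=\varepsilon^{1/3}$ and $t_0=1-\kappa^2h$, and condition on $W_{t_0}$. Then
$$\Gamma^{-1}=\text{const}-\sqrt h\,H(Z),$$
where $Z$ is a standard Gaussian matrix. Let $\Gamma'$ be defined like $\Gamma$, with $G_{t_0}$ in place of $G$. By (3.10), $\mathbb E\mathbf 1_\Omega\|\Gamma-\Gamma'\|_2^2\le Ch$.

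Let $\mathcal V$ be the span of the eigenvectors of $\Gamma'$ with eigenvalue at least $c_0/2$. It is determined by $W_{t_0}$. On $\Omega$ it has dimension at most $C$, and $\operatorname{dist}(\mathsf v,\mathcal V)\le2\|\Gamma-\Gamma'\|/c_0$. Fix a small constant $\eta$ and an $\eta$-net of the unit ball of $\mathcal V$, of bounded cardinality. On $\Omega$, except with probability $Ch$, some point $z$ of the net has $|\mathsf v-z|\le2\eta$. We fix $z$ and bound the conditional probability that this happens together with $1-\xi\in(r,r+\varepsilon]$ and the above bounds on $\Gamma$.

*Case 1: $|E_1z|,|E_2z|\ge4\eta$.* Let $z_\alpha=E_\alpha z/|E_\alpha z|$, so that $\langle\mathsf v,z_\alpha\rangle\ge2\eta$. Vary the Gaussian coordinate $\langle z_1,Zz_2\rangle$ with the orthogonal coordinates fixed. By the variational principle with test vector $\mathsf v$, increasing it by $t$ from a point of our event lowers $1-\xi$ by at least $8\eta^2\sqrt h\,t$. So the event confines this coordinate to an interval of length $C\varepsilon/\sqrt h$.

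*Case 2: $|E_2z|<4\eta$.* (The case $|E_1z|<4\eta$ is symmetric.) The unit vector $e=E_1z/|E_1z|$ satisfies $|e-\mathsf v|\le12\eta$. Let $\Xi$ be the compression of $\Gamma^{-1}$ to $e^\perp$. It is independent of the Gaussian vector $Z^Te$. On our event $\Xi\succ r$, and the Schur complement
$$\psi=\langle e,(\Gamma^{-1}-r)^{-1}e\rangle^{-1}$$
satisfies $0<\psi\le\varepsilon/\langle e,\mathsf v\rangle^2\le2\varepsilon$.

Given $\Xi$, the quantity $\psi$ is a polynomial of degree two in $Z^Te$, whose quadratic part has matrix $-hE_2(\Xi-r)^{-1}E_2$. On our event,
$$E_2(\Xi-r)^{-1}E_2\succeq E_2\Xi^{-1}E_2=E_2\Gamma E_2-\frac{E_2\Gamma ee^T\Gamma E_2}{\langle e,\Gamma e\rangle}\succeq0.$$
Here $|E_2\Gamma e|\le C\eta$ and $\langle e,\Gamma e\rangle\ge c_0/2$. For small $\eta$ we thus have $\|E_2(\Xi-r)^{-1}E_2\|_2\ge c_0/2$. This condition involves only $\Xi$, and it forces the conditional $L^2$ norm of $\psi$ to be at least $ch$. By the Carbery–Wright inequality, the probability is at most $C\sqrt{\varepsilon/h}$.

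Altogether we obtain the bound $C(h+\varepsilon/\sqrt h+\sqrt{\varepsilon/h})\le C\varepsilon^{1/3}$. ∎

### 5.3 Proof of Proposition 3.5

By symmetry, assume $\operatorname{Tr}P\ge\operatorname{Tr}Q$, so that $\mathcal D\succeq(T/2)E_2$. We use the notation of the proof of Lemma 3.2, now with $t_2=K/\sigma$ and $t_1=\phi_2$, for a large $K$. By (3.6), $k_1=0$ and $k_2\le K^2\sigma$. Hence
$$\mathcal D[M_t]\preceq(1+2K^2\sigma/T)\mathcal D.$$
If $\theta_t\le K^{-1/5}$, then $\zeta_t\le CK^{-1/5}$. Otherwise, note that $t_1=t_2\operatorname{Tr}QQ_{t_2}\ge t_2\theta_t^2$. So (3.7) applies with $K\theta_t^2$ in place of $K$, and again $\zeta_t\le C\theta_t^{-7/3}K^{-2/3}\le CK^{-1/5}$. Proposition 3.3 for $\Pi^t$, with $L=2K^2$, proves the upper tail bound.

For the lower tail, apply Lemma 3.2 with $\gamma=1$ and an absolute constant $K$ for which $\mathbb P(\Omega)\ge0.99$. Let $r_0$ be a median of $\xi(W)$. By Proposition 3.4, $r_0\ge-C$ and $\mathbb P(\xi\le r_0+c)\le0.6$. The function $r\mapsto\Phi^{-1}\mathbb P(\xi\le r)$ is concave and non-decreasing, so its value at $r=0$ is at most an absolute constant $C_2$. That is, $\Phi^{-1}\Psi(1)\le C_2$.

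By the upper tail bound, $\Phi^{-1}\Psi(1+C_3\sigma/T)\ge C_2+1$ for an absolute constant $C_3$. Since $\Phi^{-1}\Psi$ is concave, for every $\varepsilon>0$ there is $L_0$ such that $\Psi(1-L_0\sigma/T)\le\varepsilon$. If $L_0\sigma/T\le1/2$, this gives $\Psi(e^{-2L_0\sigma/T})\le\varepsilon$.

Otherwise $T\le3L_0$. In this case restrict $H(W)\preceq\gamma\mathcal D$ to the span of the top eigenvectors of $P$ and $Q$. We have $1/\|P\|\le\operatorname{Tr}P$ and $1/\|Q\|\le\operatorname{Tr}Q$, so the two diagonal entries of $\mathcal D$ there are at most $T$. This gives $\Psi(\gamma)\le\gamma T$. Hence $\Psi(e^{-L\sigma/T})\le3L_0e^{-L/(2L_0)}$, which is at most $\varepsilon$ for large $L$. ∎

## 6 Proof of Proposition 3.6: comparison

### 6.1 Derivatives of a test function

Since $\Theta\ge s^2\|G\|_2^2$, a test function is smooth in $(X,d)$. Write $\partial_{i\mu}$ and $\partial_{d_i}$ for the partial derivatives, and let $\rho_{i\mu}=(\omega_i\omega_\mu)^{1/2}$. Note that
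$$\sum_{i,\mu}\rho_{i\mu}^4\le1,\qquad\max_{i,\mu}\rho_{i\mu}^2\le w_1w_2 .$$

**Lemma 6.1.** At every point $(X,d)$, with $C$ depending only on $f,k,C_1$,
$$|\partial_{i\mu}^jF|\le C\rho_{i\mu}^j\quad(j\le5),\qquad|\partial_{d_i}^2F|\le C\omega_i^2, \tag{6.1}$$
$$\Big|\sum_{i,\mu}\big(\partial_{i\mu}^3F-6p'_iq'_\mu\,\partial_{i\mu}F\big)\Big|\le C\Delta^{1/2},\qquad\sum_{i,\mu}|\partial_{i\mu}^4F|\le C\Delta, \tag{6.2}$$
$$\Big|\sum_{i,\mu}\partial_{i\mu}^4F-12|q'|^2\sum_i\partial_{d_i}^2F\Big|\le Cw_2. \tag{6.3}$$

*Proof.* We may assume $G\succ0$ and $\Theta\le1$, since $F$ vanishes near all other points. Write $F=\mathcal F(G)$, where $\mathcal F=f(\Theta,\operatorname{Tr}(\mathcal E'G)^k)$ is defined on all square matrices. Put $\widetilde R_{ab}=R_{ab}/\sqrt{\omega_a\omega_b}$.

*Step 1: a positive majorant.* For $y\in\mathbb R^{\mathcal I}$ define a non-negative vector $\hat y$, indexed by $\mathcal I\cup\{0\}$, by
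$$\hat y(a)=|y_a|/\sqrt{\omega_a},\qquad\hat y(0)=\sqrt s\,|y|.$$
Call a multilinear form *admissible* if its coefficients are non-negative and its norm on $\ell^6\times\dots\times\ell^6$ is at most $C$. We claim that for $1\le l\le5$ there is an admissible form $\mathcal M_l$, depending on $G$, such that
$$|D^l\mathcal F[y_1y_2^T,\dots,y_{2l-1}y_{2l}^T]|\le\mathcal M_l(\hat y_1,\dots,\hat y_{2l}). \tag{6.4}$$
Sums of admissible forms, and products of them in disjoint variables, are admissible. By the chain rule it is therefore enough to check the four terms of $\Theta$ and the trace.

Let $r_a=\sqrt s\,|Ge_a|/\sqrt{\omega_a}$. Up to constants, the $l$-th derivatives of the first three terms of (3.2) are bounded by
$$\sum_{a,b}|\widetilde R_{ab}|^{6-l}\prod_{j\le l}\hat y_{2j-1}(a)\hat y_{2j}(b),\qquad\sum_a|\widetilde R_{aa}|^{4-l}\prod_{j\le2l}\hat y_j(a),\qquad\sum_ar_a^{6-l}\prod_{j\le l}\hat y_{2j-1}(0)\hat y_{2j}(a).$$
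The middle one is absent for $l=5$. These forms are admissible by Hölder's inequality and $\Theta\le1$. The derivatives of $s^2\|G\|_2^2$ and of $\operatorname{Tr}(\mathcal E'G)^k$ are bounded by $C\prod_j\hat y_j(0)$. This proves (6.4).

*Step 2: consequences of $\Theta\le1$.* Let $y^a=\widehat{Ge_a}$. Since $|\Pi_{ab}|\le\min\{\omega_a,\omega_b\}$, we have $\sum_b\Pi_{ab}^6/\omega_b^3\le\omega_a^3$. With (3.2), this gives
$$|y^a|_6\le C\sqrt{\omega_a},\qquad|G_{ab}|\le2\sqrt{\omega_a\omega_b}. \tag{6.5}$$
Define the vector $Y_\alpha=(\sum_{a\in\mathcal I_\alpha}(y^a)^3)^{1/3}$ coordinatewise. By Cauchy–Schwarz, $Y_\alpha(0)\le\sqrt{w_\alpha}$, and for $b\in\mathcal I$,
$$Y_\alpha(b)\le\mathbf 1(b\in\mathcal I_\alpha)\sqrt{\omega_b}+\sqrt{w_\alpha}\Big(\sum_a\widetilde R_{ab}^6\Big)^{1/6}.$$
Using also $G_{i\mu}=R_{i\mu}$ and Cauchy–Schwarz again, we obtain
$$|Y_\alpha|_6\le C\sqrt{w_\alpha},\qquad\Big(\sum_{i,\mu}|G_{i\mu}|^3\Big)^{1/3}\le\sqrt{w_1w_2}. \tag{6.6}$$
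Both bounds remain true with the exponent $3$ replaced by $4$.

On the index set $\mathcal I_\alpha$, Hölder's inequality and the second term of $\Theta$ give
$$|(R_{aa})|_2\le|\omega|_4\le w_\alpha,\qquad|(R_{aa})|_{3/2}\le|\omega|_{12/5}\le|\omega|_2^{1/2}|\omega|_3^{1/2}\le\sqrt{w_\alpha}. \tag{6.7}$$
Finally, for any vector $y$, the last two terms of $\Theta$ give
$$|\widehat{Gy}|_6\le Cs^{-1/2}|y|,\qquad\Big(\sum_{a\in\mathcal I_\alpha}|(Gy)_a|^3\Big)^{1/3}\le C\sqrt{w_\alpha}\,s^{-1/2}|y|. \tag{6.8}$$

*Step 3: summation.* We have $\partial_{i\mu}^jG=j!\,G\big((e_ie_\mu^T+e_\mu e_i^T)G\big)^j$. So $\partial_{i\mu}^jF$ is a sum of boundedly many terms
$$D^l\mathcal F[y_1y_2^T,\dots,y_{2l-1}y_{2l}^T]\prod_{h=1}^{j-l}G_{a_hb_h},\qquad1\le l\le j.$$
Here each $y_h$ is $Ge_i$ or $Ge_\mu$, and $a_h,b_h\in\{i,\mu\}$. Each of $i$ and $\mu$ occurs exactly $j$ times in total. We call the $y_h$ *legs*, the factors $G_{i\mu}$ *edges*, and the factors $G_{ii},G_{\mu\mu}$ *loops*. The first bound in (6.1) is immediate from (6.4) and (6.5). The second follows in the same way from $\partial_{d_i}G=Ge_ie_i^TG$.

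For $j=3,4$, we sum the absolute value of such a term over $i$ and $\mu$ as follows. Apply (6.4) and expand $\mathcal M_l$ in coordinates. Then use Hölder's inequality in $i$ and in $\mu$, with exponent $j$ for legs and edges and exponent $j/2$ for loops. Since $\mathcal M_l$ has non-negative coefficients, each leg is replaced by the corresponding vector $Y_\alpha$. By (6.6), each occurrence of $i$ in a leg or an edge contributes a factor $C\sqrt{w_1}$, and each such occurrence of $\mu$ contributes $C\sqrt{w_2}$. A loop contributes the $\ell^{j/2}$ norm of the corresponding diagonal.

Let $j=4$. By (6.7), a term with $l_1$ loops at $i$ and $l_2$ loops at $\mu$ contributes at most
$$Cw_1^{2-l_1}(|p'|+w_1)^{l_1}\,w_2^{2-l_2}(|q'|+w_2)^{l_2}.$$
There are at least two legs, so $(l_1,l_2)\ne(2,2)$, and this is at most $C\Delta$. This is the second bound in (6.2).

The terms with $l_2\le1$ contribute $O(w_2)$. In those with $l_2=2$, the index $\mu$ occurs only in loops. They are exactly the terms of the fourth derivative at $t=0$ of $F$ with $d_i$ replaced by $d_i+t^2G_{\mu\mu}$. So they add up to $12G_{\mu\mu}^2\partial_{d_i}^2F$. Since $\sum_\mu G_{\mu\mu}^2=|q'|^2+O(w_2)$ and $\sum_i|\partial_{d_i}^2F|\le C$, we get (6.3).

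Let $j=3$. There is now at most one loop at each index. Split the loops as $G_{ii}=p_i'+R_{ii}$ and $G_{\mu\mu}=q'_\mu+R_{\mu\mu}$. The terms containing both $p'_i$ and $q'_\mu$ add up to exactly $6p'_iq'_\mu\partial_{i\mu}F$. The terms containing neither contribute at most $Cw_1w_2$, by (6.6) and (6.7).

A term containing $p'_i$ but not $q'_\mu$ is linear in the one remaining occurrence of $e_i$. We sum over $i$ before taking absolute values, which replaces $Ge_i$ by $Gp'$. By (6.8), and Hölder's inequality in $\mu$ as above, such a term contributes at most
$$Cs^{-1/2}|p'|w_2\le C|p'|\sqrt{w_2}\le C\Delta^{1/2}.$$
The remaining case is symmetric. This proves the first bound in (6.2). ∎

### 6.2 Interpolation

Let $X^t$ have independent entries, each distributed as $x$ with probability $t$ and as a standard Gaussian $g_0$ otherwise. In case (a) consider
$$\varphi(t)=\mathbb EF\big(X^t+(1-t)\kappa_3p'q'^T\big),$$
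and in case (b) consider
$$\varphi(t)=\mathbb EF\big(X^t;\sqrt{(1-t)\kappa_4}\,|q'|\,g\big).$$
We must show that $\varphi(1)-\varphi(0)\to0$. In both cases $\max\rho_{i\mu}\to0$.

Let $F_{i\mu}(y)$ be the integrand with the entry $X^t_{i\mu}$ replaced by $y$. Differentiating the law of $X^t$ contributes
$$\sum_{i,\mu}\mathbb E[F_{i\mu}(x)-F_{i\mu}(g_0)]$$
to $\varphi'(t)$, where $x$ and $g_0$ are independent of everything else. With $\rho=\rho_{i\mu}$, the bounds (6.1) and $0\le F\le1$ give
$$F_{i\mu}(y)=\sum_{j\le3}F_{i\mu}^{(j)}(0)\frac{y^j}{j!}+F_{i\mu}^{(4)}(0)\frac{y^4}{24}\mathbf 1(|\rho y|\le1)+O\big(\min\{|\rho y|^3,|\rho y|^5\}\big).$$
By (1.1) and integration by parts, $\mathbb E\min\{|\rho x|^3,|\rho x|^5\}=o(\rho^4)$ and $\rho\,m_4(1/\rho)=o(1)$ as $\rho\to0$.

The entry $X^t_{i\mu}$ has mean zero and variance one, and is independent of the function $F_{i\mu}$. Hence, by (6.1),
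$$\mathbb EF_{i\mu}^{(j)}(0)=\mathbb E\partial_{i\mu}^jF+O(\rho^5),\qquad j=3,4,$$
where $\partial_{i\mu}^jF$ is evaluated at the interpolating point. Since $\sum\rho_{i\mu}^4\le1$, we obtain, uniformly in $t$,
$$\sum_{i,\mu}\mathbb E[F_{i\mu}(x)-F_{i\mu}(g_0)]=\frac{\kappa_3}6\sum_{i,\mu}\mathbb E\partial_{i\mu}^3F+\sum_{i,\mu}\frac{m_4(1/\rho_{i\mu})-3}{24}\,\mathbb E\partial_{i\mu}^4F+o(1). \tag{6.9}$$

In case (a), the derivative of the shift is $-\kappa_3\sum p'_iq'_\mu\mathbb E\partial_{i\mu}F$. By (6.2), it cancels the first term of (6.9) up to $O(\Delta^{1/2})$. In the second term, the pairs with $\rho_{i\mu}\ge1/(nN)$ contribute $O(\Delta(3+m_4(nN)))$, by (6.2). Each of the other pairs contributes $o(\rho_{i\mu})=o(1/(nN))$, by (6.1). So $\varphi'(t)\to0$ uniformly in $t$.

In case (b), $m_4(1/\rho_{i\mu})-3\to\kappa_4$ uniformly. By (6.1) and (6.3), the right side of (6.9) equals
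$$\tfrac12\kappa_4|q'|^2\sum_i\mathbb E\partial_{d_i}^2F+o(1).$$
By Gaussian integration by parts, the main term is cancelled by the derivative of the factor $\sqrt{1-t}$. So again $\varphi'(t)\to0$ uniformly in $t\in(0,1)$. This proves Proposition 3.6. ∎

## References

[1] A. Adhikari and J. Huang, Dyson Brownian motion for general β and potential at the edge, *Probab. Theory Related Fields* 178 (2020).

[2] T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, *Proc. Amer. Math. Soc.* 6 (1955).

[3] Z. Bao, G. Pan and W. Zhou, Universality for the largest eigenvalue of sample covariance matrices with general population, *Ann. Statist.* 43 (2015).

[5] T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, *Geom. Funct. Anal.* 34 (2024).

[6] M. Capitaine, C. Donati-Martin and D. Féral, The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations, *Ann. Probab.* 37 (2009).

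[7] A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001).

[8] G. Chen and X. Lyu, Tracy–Widom law for sample covariance matrices under quadratic form concentration, arXiv:2610.41416.

[10] X. Ding and F. Yang, A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices, *Ann. Appl. Probab.* 28 (2018).

[11] X. Ding and F. Yang, Spiked separable covariance matrices and principal components, *Ann. Statist.* 49 (2021).

[12] X. Ding and F. Yang, Tracy–Widom distribution for heterogeneous Gram matrices with applications in signal detection, *IEEE Trans. Inform. Theory* 68 (2022).

[13] A. Ehrhard, Symétrisation dans l'espace de Gauss, *Math. Scand.* 53 (1983).

[14] N. El Karoui, Tracy–Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices, *Ann. Probab.* 35 (2007).

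[15] I. M. Johnstone, On the distribution of the largest eigenvalue in principal components analysis, *Ann. Statist.* 29 (2001).

[16] A. Knowles and J. Yin, The outliers of a deformed Wigner matrix, *Ann. Probab.* 42 (2014).

[17] A. Knowles and J. Yin, Anisotropic local laws for random matrices, *Probab. Theory Related Fields* 169 (2017).

[18] J. O. Lee and K. Schnelli, Tracy–Widom distribution for the largest eigenvalue of real sample covariance matrices with general population, *Ann. Appl. Probab.* 26 (2016).

[19] E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, *Ann. of Math.* 171 (2010).

[20] N. S. Pillai and J. Yin, Universality of covariance matrices, *Ann. Appl. Probab.* 24 (2014).

[21] P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, *Electron. Commun. Probab.* 24 (2019).

[22] Z. Wang and B. Qin, Local laws and outlier eigenvalues for spiked separable covariance matrices, arXiv:2608.29872.

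[23] F. Yang, Edge universality of separable covariance matrices, *Electron. J. Probab.* 24 (2019); arXiv:1809.04572.
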